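# Transverse stability of the Benjamin–Ono line soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the line soliton of the two-dimensional Benjamin–Ono equation of Ablowitz and Segur (KP-BO-II). We prove that it is spectrally and linearly stable at every transverse wave number. On a cylinder of arbitrary period, we prove that it is orbitally and asymptotically stable in $L^2$ among solutions that remain bounded in $L^p$ for some $p>5/2$. The eigenvalue problem is reduced to an ordinary differential equation with two real Fuchsian singular points. An explicit test function shows that the matching conditions at these points are incompatible.

## 1. Introduction

In [1], Ablowitz and Segur derived the equation
$$
\partial_tu+\partial_x(u^2)-\Lambda\partial_xu+\partial_x^{-1}\partial_y^2u=0,\qquad \Lambda=|\partial_x|, \tag{1.1}
$$
as a weakly two-dimensional model for long internal waves in a deep fluid. Its $y$-independent solutions solve the Benjamin–Ono (BO) equation. In particular, (1.1) has the line solitons
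$$
u=Q_c(x-ct),\qquad Q_c(x)=\frac{2c}{1+c^2x^2},\qquad \Lambda Q_c+cQ_c=Q_c^2 .
$$
We ask whether these waves survive perturbations that depend on $y$. In the moving frame, a perturbation $w(t,x)e^{iky}$ evolves to first order by $\partial_tw=\mathcal L^c_kw$, where
$$
\mathcal L^c_k=\partial_xL_c+k^2\partial_x^{-1},\qquad L_c=\Lambda+c-2Q_c .
$$
By scaling it is enough to treat $c=1$, in which case we drop $c$ from the notation.

Let us recall what is known. In one dimension, the soliton is orbitally stable [5] and asymptotically stable [11], and soliton resolution was recently proved in [9]. Equation (1.1), however, is not known to be integrable. Linares, Pilod and Saut [12] developed its local Cauchy theory and showed that it is quasilinear. It is also $L^2$-supercritical, and its Hamiltonian is strongly indefinite. We refer to [19] for a survey.

The formal expansion in [1] finds no instability for very long transverse waves, and modulation theory for periodic waves is developed in [2]. Borluk, Bruell and Nilsson [6] proved linear instability when the last term of (1.1) has the opposite sign. For the sign in (1.1), which is the one relevant to internal waves, they gave numerical evidence of stability within the fractional KP-II family. We know of no proof of stability, even at the spectral level.

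Fix a period $P>0$ and set $\Omega=\mathbb R\times(\mathbb R/P\mathbb Z)$. Let $e^{t\mathcal L}$ be the linearized flow on $L^2(\Omega)$, let $\Pi$ be the orthogonal projection onto $\{Q'\}^\perp$, and put
$$
\|w\|_{\rm loc}^2=\int\langle x\rangle^{-5/2}|w|^2 .
$$
Our results are the following two theorems.

**Theorem 1.1.**

(i) *For every $k\in\mathbb R$, the spectrum of $\mathcal L_k$ in $L^2(\mathbb R)$ is $i\mathbb R$. If $k\neq0$, then $\mathcal L_k$ has no eigenvalues.*

(ii) *For every $P>0$ there is $C$ such that, for all $w_0\in L^2(\Omega)$ orthogonal to $Q$ and $Q'$,*
$$
\sup_{t\ge0}\|\Pi e^{t\mathcal L}w_0\|_{L^2}^2+\int_0^\infty\|\Pi e^{t\mathcal L}w_0\|_{\rm loc}^2\,dt\le C\|w_0\|_{L^2}^2 .
$$
*In particular, $\sup_{t\ge 0}\|e^{t\mathcal L_k}\|<\infty$ for every $k\ne0$.*

**Theorem 1.2.** *Let $P>0$, $M>0$ and $5/2<p\le\infty$. There are $\delta,C>0$ with the following property. Let $u$ be a regular solution of (1.1) on $[0,T)\times\Omega$, $T\le\infty$, with*
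$$
\epsilon_0:=\|u(0)-Q\|_{L^2}\le\delta,\qquad \sup_{t<T}\|u(t)\|_{L^p}\le M .
$$
*Then there are $C^1$ functions $c(t),\rho(t)$ such that $w(t,x,y)=u(t,x+\rho(t),y)-Q_{c(t)}(x)$ satisfies*
$$
\sup_{t<T}\big(\|w\|_{L^2}+|c-1|+|\dot\rho-1|\big)\le C\epsilon_0,\qquad \int_0^T\|w\|_{\rm loc}^2\,dt\le C\epsilon_0^2 .
$$
*If $T=\infty$, then $c(t)$ and $\dot\rho(t)$ tend to a common limit $c_+$, and*
$$
\|u(t)-Q_{c_+}(\cdot-\rho(t))\|_{L^2(x>9t/10)}\to0 .
$$

Regular solutions are defined in Section 1.4. Theorem 1.1 is unconditional, whereas Theorem 1.2 is conditional on the $L^p$ bound, which we do not prove. The constant $M$ need not be small, and $L^{5/2}$ is the scale-invariant Lebesgue space. Thus a solution can leave the soliton only through concentration. We do not address global regularity, or the nonlinear problem on $\mathbb R^2$.

### 1.1. Main ideas of the proof

Since $Q$ is rational, the Fourier transform of $Qw$ satisfies a second order differential equation. Fourier-side reductions for the Lorentzian profile appear in [5], and in the numerical study [20] of Shrira's equation. Castro, Gómez-Serrano and Pascual-Caballo [8] treat the linearized Burgers–Hilbert operator through a related reduction, to a Fuchsian equation with conditions at its singular points.

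For a neutral frequency our equation has two real singular points. They correspond to two radiated waves with energies of opposite sign. An eigenvalue can leave the imaginary axis only if the two energy fluxes cancel. The main new step is an inequality showing that they never do.

The nonlinear argument combines this fact with monotonicity and compactness. Its ingredients go back to Martel and Merle [13], to Kenig and Martel [11] for BO, and to de Bouard and Martel [7] for KP-II. Closing a virial inequality by a linear local decay estimate is also the principle of the virial–Kato method [4].

### 1.2. The KP-II problem

When $\Lambda$ is replaced by $-\partial_x^2$, equation (1.1) becomes the integrable KP-II equation. The spectral problem for its line soliton was solved in [3]. Nonlinear stability was proved by Mizumachi and Tzvetkov [16] on the cylinder and by Mizumachi [14] on the plane, using the Miura transform.

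The stability theorems for the Benney–Luke equation [15], the Camassa–Holm–KP equation [10] and water waves [18] verify the spectral condition for small amplitudes, by approximation with KP-II. No such approximation is available for (1.1), whose solitons are all equivalent under scaling. For the opposite, unstable, sign in KP-type models, see [17].

### 1.3. Organization of the paper

Section 2 proves Theorem 1.1(i), with Proposition 2.3 taken for granted. Section 3 deduces Theorems 1.1(ii) and 1.2. Section 4 proves Proposition 2.3. The appendices contain two elementary inequalities.

### 1.4. Functional setting and notation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mathbb R)$ or $L^2(\Omega)$, and $\hat f(\xi)=\int fe^{-ix\xi}dx$.

A *regular solution* is a real $u\in C([0,T);H^2(\Omega))$ for which there is $v\in C([0,T);H^1(\Omega))$ with $v_x=u_y$ and $u_t+(u^2)_x-\Lambda u_x+v_y=0$.

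The domain of $\mathcal L^c_k$ is $\mathcal D_k=\{w\in H^2:\partial_x^{-1}w\in L^2\}$ for $k\neq 0$, and $\mathcal D_0=H^2$. By the Kato–Rellich theorem, $\mathcal L_k^c+Q_c'$ is skew-adjoint. Hence $\mathcal L_k^c$ generates a group of norm at most $e^{\|Q_c'\|_\infty|t|}$. The direct sum of these groups over $k\in\frac{2\pi}P\mathbb Z$ is $e^{t\mathcal L^c}$. With $Q_*=\partial_cQ_c|_{c=1}$, we have
$$
LQ'=0,\qquad LQ_*=-Q,\qquad \int_{\mathbb R} Q_*Q=\pi. \tag{1.2}
$$

Fix $A=100$. For $b\in\mathbb R$ let
$$
\varphi_b(x)=\frac\pi2+\arctan\frac{x-b}A,\qquad \zeta_b=\sqrt{\varphi_b'} .
$$
A function $w$ on $\Omega$ will come with a function $W$ satisfying $W_x=w_y$. For a single mode this reads $W'=ikw$, and $W=ik\partial_x^{-1}w$ when $w\in\mathcal D_k$. In both settings we put
$$
\|w\|_b^2=\|\zeta_bw\|^2+\|\Lambda^{1/2}(\zeta_bw)\|^2+\|\zeta_bW\|^2 .
$$
For real $\psi\in C_c^\infty(\Omega)$ we define $\langle\mathcal Lw,\psi\rangle=-\langle w,L\psi_x\rangle+\langle W,\psi_y\rangle$, and similarly for one mode. Since $\Lambda\psi_x=O(|x|^{-3})$, this is bounded by $C_\psi\|w\|_0$.

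## 2. Spectral stability

We start with a virial inequality, which expresses that all linear waves travel to the left of the soliton.

**Lemma 2.1.** *There is a bounded function $b\mapsto\varepsilon_b$ on $\mathbb R$, with $\varepsilon_b\to0$ as $b\to+\infty$, such that for $|c-1|\le\frac18$, $k\in\mathbb R$ and $w\in\mathcal D_k$,*
$$
2\operatorname{Re}\langle\mathcal L_k^cw,\varphi_bw\rangle\le-\tfrac12\|w\|_b^2+\varepsilon_b\|w\|_{\rm loc}^2 .
$$

**Proof.** Integrating by parts, the left side equals
$$
2\operatorname{Re}\langle\Lambda w_x,\varphi_bw\rangle-c\|\zeta_bw\|^2-\|\zeta_bW\|^2+2\int(\varphi_b'Q_c-\varphi_bQ_c')|w|^2 .
$$
By Lemma A.1, the first term is at most $-2\|\Lambda^{1/2}(\zeta_bw)\|^2+\frac14\|\zeta_bw\|^2$. The inequality follows with
$$
\varepsilon_b=\sup_{x,c}\ \langle x\rangle^{5/2}\Big(2\varphi_b|Q_c'|+\big(2Q_c-\tfrac18\big)_+\varphi_b'\Big).
$$
This quantity has the stated properties because $Q_c'=O(|x|^{-3})$ and $(2Q_c-\frac18)_+$ has compact support. ∎

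**Definition 2.2.** A function $w\in L^2(\mathbb R,\langle x\rangle^{-2}dx)$ is *outgoing* if $\liminf_{b\to+\infty}\|\zeta_bw\|=0$. It is an *outgoing mode* for $(k,\sigma)$ if, in addition, it satisfies in the sense of distributions
$$
\sigma w=\partial_xLw\quad(k=0),\qquad\qquad \sigma w_x=\partial_x^2Lw+k^2w\quad(k\ne0).
$$

Adding an $L^2$ function preserves the outgoing property. In particular, eigenfunctions are outgoing modes.

Write $\sigma=i\omega$, and set
$$
g=\widehat{Qw}\in H^1(\mathbb R),\qquad \Theta(\xi)=\xi|\xi|+\xi-\frac{k^2}\xi,\qquad m(\xi)=\xi\,(\Theta(\xi)-\omega).
$$
Then $\hat w\in H^{-1}$, and the equations above become
$$
(\Theta-\omega)\hat w=2\xi g\quad(k=0),\qquad\qquad m\hat w=2\xi^2g\quad(k\ne0). \tag{2.1}
$$

If $k\neq0$ and $\operatorname{Re}\sigma>0$, then $m$ has no real zeros. In that case (2.1) gives $w\in H^1$ and $\partial_x^{-1}w\in L^2$. Hence $Qw\in H^1$, and (2.1) gives $w\in\mathcal D_k$. So nonzero outgoing modes with $\operatorname{Re}\sigma>0$ are eigenfunctions.

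**Proposition 2.3.** *Let $w$ be an outgoing mode for $(k,\sigma)$.*

(i) *If $k=0$ and $\operatorname{Re}\sigma\ge0$, then $w=0$ for $\sigma\ne0$, and $w\in\mathbb CQ'$ for $\sigma=0$.*

(ii) *If $k\ne0$ and $\operatorname{Re}\sigma=0$, then $w=0$.*

The proof occupies Section 4.

**Proposition 2.4.** *If $k\ne0$ and $\operatorname{Re}\sigma\ge0$, every outgoing mode for $(k,\sigma)$ vanishes.*

**Proof.** Let $\mathcal U$ be the set of $k>0$ for which $\mathcal L_k$ has an eigenvalue with positive real part. By Proposition 2.3 it is enough to show that $\mathcal U$ is empty.

*The set $\mathcal U$ is open.* For $\operatorname{Re}\sigma>0$, let $K(k,\sigma)=Q^{1/2}\mathcal MQ^{1/2}$, where $\mathcal M$ is the Fourier multiplier $2\xi^2/m$. This symbol is $O(\langle\xi\rangle^{-1})$, locally uniformly in the parameters. Hence $K$ is Hilbert–Schmidt, continuous in $(k,\sigma)$ and holomorphic in $\sigma$.

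By (2.1), the eigenvalues in the right half-plane are the zeros of $\det_2(I-K(k,\cdot))$. This function has no zeros for $\operatorname{Re}\sigma>\|Q'\|_\infty$, so it is not identically zero. Hurwitz's theorem shows that its zeros persist when $k$ varies.

*The set $\mathcal U$ is bounded.* An eigenfunction with $\operatorname{Re}\sigma>0$ satisfies, by Lemma 2.1,
$$
\|w\|_b^2\le2\varepsilon_b\|w\|_{\rm loc}^2\qquad\text{for all }b. \tag{2.2}
$$
Lemma B.1(i) then gives $k^{2/3}\|\zeta_0w\|^2\le C\|w\|_{\rm loc}^2\le C'\|\zeta_0w\|^2$.

*The set $\mathcal U$ is closed in $(0,\infty)$.* Let $k_n\in\mathcal U$ tend to $k>0$, and choose unstable eigenpairs $(\sigma_n,w_n)$ with $\|w_n\|_{\rm loc}=1$. By (2.2) and Lemma B.1(ii), a subsequence converges in $\|\cdot\|_{\rm loc}$ to some $w\ne0$. The limit satisfies $\|\zeta_bw\|^2\le2\varepsilon_b$, so it is outgoing.

For every test function $\psi$, the numbers $\sigma_n\langle w_n,\psi\rangle=\langle\mathcal L_{k_n}w_n,\psi\rangle$ are bounded. Since $w\ne0$, the $\sigma_n$ are bounded, and we may assume $\sigma_n\to\sigma$. Then $w$ is an outgoing mode for $(k,\sigma)$. Proposition 2.3(ii) forces $\operatorname{Re}\sigma>0$, so $k\in\mathcal U$.

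Since $(0,\infty)$ is connected, $\mathcal U=\varnothing$. ∎

**Proof of Theorem 1.1(i).** The operator $\partial_x(Q\,\cdot)$ is relatively compact with respect to the multiplier $i\Theta$, whose spectrum is $i\mathbb R$. Both open half-planes contain resolvent points of $\mathcal L_k$. By Weyl's theorem, the spectrum consists of $i\mathbb R$ and eigenvalues. The reflection $x\mapsto-x$ conjugates $\mathcal L_k$ to $-\mathcal L_k$. The statement now follows from Propositions 2.3(i) and 2.4. ∎

## 3. Linear and nonlinear stability

In this section, constants may depend on $P$ and on a fixed exponent $p_1\in(5/2,p)$.

### 3.1. The modulated equation

Suppose that a regular solution $u$ stays $L^2$-close to the translates of $Q$. By (1.2) and the implicit function theorem, there are $C^1$ functions $c,\rho$ such that $w=u(t,\cdot+\rho,\cdot)-Q_c$ is orthogonal to $Q_c$ and $Q_c'$. Moreover, $|c(0)-1|+\|w(0)\|\le C\|u(0)-Q\|$. With $\alpha=\dot\rho-c$ and $\iota=1$, we obtain
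$$
\begin{gathered}
w_t=\mathcal L^cw+\alpha Q_c'+\iota\big(\alpha w_x-(w^2)_x\big)-\dot c\,\partial_cQ_c,\\
\langle w,Q_c\rangle=\langle w,Q_c'\rangle=0 .
\end{gathered}\tag{3.1}
$$

The projected linear flow at a constant speed $c$ solves the same system with $\iota=0$. In that case we take real data whose Fourier modes belong to $\mathcal D_k$. The computations below are then performed on each mode, integrated in time, and summed.

Set $\kappa(t)=|c-1|+\iota\big(\|w\|+\|w\|_{L^{p_1}}\big)$.

**Lemma 3.1.** *There is a bounded function $b\mapsto\gamma_b$, with $\gamma_b\to0$ as $b\to+\infty$, such that the following hold whenever $\kappa$ is small enough:*
$$
|\alpha|\le C_1\|w\|_{\rm loc},\qquad|\dot c|\le C_1\iota\|w\|_{\rm loc}^2,\qquad\frac d{dt}\|w\|^2\le C_1\|w\|^2_{\rm loc}, \tag{3.2}
$$
$$
\frac d{dt}\int\varphi_bw^2+\frac14\|w\|_b^2\le(\gamma_b+C\kappa)\|w\|_{\rm loc}^2\qquad(b\in\mathbb R). \tag{3.3}
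$$
*Moreover, for each real $\psi\in C_c^\infty(\Omega)$ orthogonal to $Q'$,*
$$
|\langle w,Q\rangle|+|\langle w,Q'\rangle|+|\langle w_t-\mathcal Lw,\psi\rangle|\le C_\psi\,\kappa\,\|w\|_{\rm loc}. \tag{3.4}
$$

**Proof.** We differentiate the orthogonality conditions and use $L_cQ_c'=0$ and $L_cQ_c''=2(Q_c')^2$. This gives
$$
\dot c\,\big(\pi P-\langle w,\partial_cQ_c\rangle\big)=\iota\langle w^2,Q_c'\rangle,
$$
$$
\alpha\big(\|Q_c'\|^2-\iota\langle w,Q_c''\rangle\big)=2\langle w,(Q_c')^2\rangle-\iota\langle w^2,Q_c''\rangle-\dot c\langle w,\partial_cQ_c'\rangle .
$$
Also $\frac d{dt}\|w\|^2=-2\langle w^2,Q_c'\rangle-2\dot c\langle w,\partial_cQ_c\rangle$. These three identities imply (3.2).

For (3.3), we sum Lemma 2.1 over the Fourier modes. The term $2\alpha\langle\varphi_bw,Q_c'\rangle$ is accounted for by taking
$$
\gamma_b=\varepsilon_b+2C_1\sup_{|c-1|\le1/8}\|\langle x\rangle^{5/4}\varphi_bQ_c'\| .
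$$
The remaining terms are
$$
\iota\Big(-\alpha\|\zeta_bw\|^2+\frac43\int\varphi_b'w^3\Big)-2\dot c\langle\varphi_bw,\partial_cQ_c\rangle .
$$
Define $r$ by $\frac1{p_1}+\frac2r=1$, so that $2<r<\frac{10}3$. By Lemma B.1(iii),
$$
\int\varphi_b'|w|^3\le\|w\|_{L^{p_1}}\|\zeta_bw\|_{L^r}^2\le C\|w\|_{L^{p_1}}\|w\|_b^2 .
$$
The remaining terms are therefore at most $C\kappa(\|w\|_b^2+\|w\|_{\rm loc}^2)$, uniformly in $b$.

Finally, (3.4) follows from (3.1), (3.2), $\langle Q',\psi\rangle=0$, and the bound $|Q_c-Q|+|Q_c'-Q'|\le C|c-1|\langle x\rangle^{-2}$. ∎

### 3.2. A stationary estimate

Choose $0=b_0<b_1<\cdots$ tending to infinity with $\Gamma:=\sum_j\gamma_{b_j}<\infty$, and put
$$
\mathcal N_n(w)^2=\sum_{j=0}^n\|w\|_{b_j}^2 .
$$
By separability, we can choose real $\psi_1,\psi_2,\ldots\in C_c^\infty(\Omega)$, orthogonal to $Q'$, such that every distribution annihilating all of them is a multiple of $Q'$.

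**Proposition 3.2.** *For every $\eta>0$ there is $n$ such that, whenever $\operatorname{Re}\sigma\ge0$ and $\mathcal N_n(w)<\infty$,*
$$
\|w\|_{\rm loc}^2\le\eta\,\mathcal N_n(w)^2+n\Big(|\langle w,Q\rangle|^2+|\langle w,Q'\rangle|^2+\sum_{j=1}^n|\langle(\sigma-\mathcal L)w,\psi_j\rangle|^2\Big).
$$

**Proof.** Otherwise, for each $n$ there is a counterexample $(\sigma_n,w_n,W_n)$ with $\|w_n\|_{\rm loc}=1$. Then $\mathcal N_n(w_n)^2\le1/\eta$. By Lemma B.1(ii), we may assume that $w_n\to w$ in $\|\cdot\|_{\rm loc}$ and that $\zeta_0W_n\rightharpoonup\zeta_0W$ in $L^2$. The limit satisfies
$$
\|w\|_{\rm loc}=1,\qquad\langle w,Q\rangle=\langle w,Q'\rangle=0,\qquad\sum_j\|\zeta_{b_j}w\|^2\le1/\eta .
$$
In particular, every Fourier mode of $w$ is outgoing. By (1.2), we reach a contradiction once we show that $w\in\operatorname{span}\{Q',Q_*\}$.

If $|\sigma_n|\to\infty$ along a subsequence, then $\langle w,\psi_j\rangle=0$ for all $j$, so $w\in\mathbb CQ'$.

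Otherwise we may assume $\sigma_n\to\sigma$, and then $(\sigma-\mathcal L)w=aQ'$ for some $a\in\mathbb C$. The modes with $k\ne0$ vanish by Proposition 2.4, so $w$ does not depend on $y$. If $\sigma\ne0$, then $w-a\sigma^{-1}Q'$ is an outgoing mode for $(0,\sigma)$. If $\sigma=0$, then $w-aQ_*$ is an outgoing mode for $(0,0)$. Proposition 2.3(i) settles both cases. ∎

### 3.3. The a priori estimate

**Lemma 3.3.** *There are $\delta_1,C_2>0$ with the following property. Let $w\in C([0,\infty);L^2)$ solve (3.1) with $\iota=1$ for $0\le t<T'$ and with $\iota=0$ for $t\geq T'$, where $0\le T'<\infty$. Assume that $\kappa\le\delta_1$ at all times. If $\epsilon>0$ and $\int_0^\infty e^{-2\epsilon t}\|w\|^2dt<\infty$, then*
$$
\sup_{t\ge0}e^{-2\epsilon t}\|w\|^2+\int_0^\infty e^{-2\epsilon t}\big(\epsilon\|w\|^2+\|w\|_{\rm loc}^2\big)dt\le C_2\|w(0)\|^2 . \tag{3.5}
$$

**Proof.** Let $I=\int_0^\infty e^{-2\epsilon t}\|w\|_{\rm loc}^2dt$, which is finite. By the last inequality in (3.2), it suffices to prove $I\le C\|w(0)\|^2$.

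Let $n$ be given by Proposition 3.2 for $\eta=\frac1{16(\Gamma+1)}$. Sum (3.3) over $b_0,\dots,b_n$, multiply by $e^{-2\epsilon t}$ and integrate. Since $0\le\varphi_b\le\pi$, for small $\delta_1$ we get
$$
\int_0^\infty e^{-2\epsilon t}\mathcal N_n(w)^2dt\le4\pi(n+1)\|w(0)\|^2+4(\Gamma+1)I. \tag{3.6}
$$

Let $\chi(t)\in[0,1]$ be smooth, with $\chi=0$ near $t=0$ and $\chi=1$ for $t\ge1$. Let $\tilde w(\sigma)$ be the Laplace transform of $\chi w$ on the line $\operatorname{Re}\sigma=\epsilon$. By (3.6) and Plancherel's theorem, $\mathcal N_n(\tilde w)$ is square integrable on this line. Moreover, $\langle(\sigma-\mathcal L)\tilde w,\psi_j\rangle$ is the Laplace transform of
$$
\chi\langle w_t-\mathcal Lw,\psi_j\rangle+\chi'\langle w,\psi_j\rangle .
$$

We apply Proposition 3.2 to $\tilde w(\sigma)$ and integrate over the line. By (3.2), $\|w(t)\|\le C\|w(0)\|$ for $t\le1$. Together with (3.4) and (3.6), this yields
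$$
I\le C\|w(0)\|^2+\tfrac14I+C\delta_1^2I,
$$
with $C$ independent of $\epsilon$ and $T'$. We conclude by taking $\delta_1$ small. ∎

### 3.4. Conclusion of the proof of Theorem 1.1

Since $\mathcal LQ'=0$ and $\langle e^{t\mathcal L}w_0,Q\rangle$ is constant, $S(t)=\Pi e^{t\mathcal L}$ is a semigroup on $\{Q,Q'\}^\perp$. Let $\epsilon_*$ be its growth bound. Lemma 3.3 with $T'=0$ and $c=1$, together with density, gives (3.5) for all its orbits and all $\epsilon>\max(\epsilon_*,0)$.

Suppose $\epsilon_*>0$. Letting $\epsilon\downarrow\epsilon_*$, we see that $\tilde S(t)=e^{-\epsilon_*t}S(t)$ is bounded and has square integrable orbits. As in Datko's theorem,
$$
t\|\tilde S(t)w_0\|^2\le C\int_0^t\|\tilde S(s)w_0\|^2ds\le C'\|w_0\|^2 .
$$
Thus $\|\tilde S(t)\|<1$ for large $t$, which contradicts the definition of $\epsilon_*$. Hence $\epsilon_*\le0$, and letting $\epsilon\downarrow0$ in (3.5) proves (ii). ∎

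### 3.5. Conclusion of the proof of Theorem 1.2

We have $\|w\|_{L^p}\le M+C$. By interpolation between $L^2$ and $L^p$, there is $\delta_2>0$ such that
$$
|c-1|+\|w\|\le\delta_2 \tag{3.7}
$$
implies $\kappa\le\delta_1$. We take $\delta_2$ small enough that the decomposition of Section 3.1 can be continued while (3.7) holds.

Assume (3.7) on $[0,T']$, with $T'<T$. For $t\ge T'$, continue $w$ by the projected linear flow at the constant speed $c(T')$. The scaling $(t,x,y)\mapsto(c^2t,cx,c^{3/2}y)$ reduces this flow to speed $1$ and another period. By Theorem 1.1(ii), the continuation is bounded in $L^2$.

Lemma 3.3 therefore applies for every $\epsilon>0$. Letting $\epsilon\downarrow0$,
$$
\sup_{t\le T'}\|w\|^2+\int_0^{T'}\|w\|_{\rm loc}^2dt\le C\epsilon_0^2 .
$$
By (3.2), also $|c-1|+|\dot\rho-1|\le C\epsilon_0$ on $[0,T']$. For small $\delta$ this improves (3.7), so by continuity these bounds hold on $[0,T)$.

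Now let $T=\infty$. By (3.2), $\dot c$ is integrable, so $c(t)$ has a limit $c_+$. For $t_1<t_2$, use (3.3) with the moving center $b(t)=\frac{t_2-t}4-\frac{t_2}5$. The motion produces the extra term $\frac14\|\zeta_bw\|^2$, which is absorbed by the left side. Hence
$$
\int\varphi_{-t_2/5}\,w(t_2)^2\le\int\varphi_{t_2/20-t_1/4}\,w(t_1)^2+C\int_{t_1}^\infty\|w\|_{\rm loc}^2dt .
$$
Letting $t_2\to\infty$ and then $t_1\to\infty$, we find $\|w(t)\|_{L^2(x>-t/5)}\to0$. In particular $\|w(t)\|_{\rm loc}\to0$, so $\dot\rho\to c_+$ by (3.2). Finally, for small $\delta$ and large $t$, the condition $x>9t/10$ implies $x-\rho(t)>-t/5$. ∎

## 4. Proof of Proposition 2.3

Let $w$ be an outgoing mode for $(k,i\omega)$, and let $g=\widehat{Qw}$. The identity $(1+x^2)Qw=2w$ gives
$$
g-g''=2\hat w. \tag{4.1}
$$
Let $Z$ be the set of real zeros of $\Theta-\omega$. It has at most two points, and these zeros are simple. By (2.1) and (4.1),
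$$
g''=(1-q)g\quad\text{on }\mathbb R\setminus Z,\qquad q(\xi)=\frac{4\xi}{\Theta(\xi)-\omega}. \tag{4.2}
$$
We decompose
$$
q=q_0+\sum_{\xi_0\in Z}\frac{\beta(\xi_0)}{\xi-\xi_0},\qquad\beta(\xi_0)=\frac{4\xi_0}{\Theta'(\xi_0)},
$$
where $q_0$ is bounded and continuous.

### 4.1. Matching conditions at the singular points

**Lemma 4.1.** *For each $\xi_0\in Z$, the function $g'+\beta(\xi_0)g(\xi_0)\log(\xi-\xi_0+i0)$ is continuous near $\xi_0$. In particular, $g'$ is at most logarithmically singular, and*
$$
g'(\xi_0+\epsilon)-g'(\xi_0-\epsilon)\to i\pi\beta(\xi_0)g(\xi_0)\qquad(\epsilon\downarrow0). \tag{4.3}
$$

**Proof.** Dividing in (2.1), we find constants $a(\xi_0)$ such that
$$
2\hat w=q_0g+\sum_{\xi_0\in Z}\Big(\frac{\beta(\xi_0)g}{\xi-\xi_0+i0}+2\pi a(\xi_0)\delta_{\xi_0}\Big).
$$
Thus, up to an $L^2$ function, $2w$ equals
$$
\sum_{\xi_0\in Z}e^{i\xi_0x}\Big(a(\xi_0)-i\beta(\xi_0)\int_x^\infty e^{-i\xi_0x'}(Qw)(x')\,dx'\Big).
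$$
Since $Qw\in L^1$, the integrals are bounded and tend to zero as $x\to+\infty$. Hence $\sum a(\xi_0)e^{i\xi_0x}$ is outgoing.

On the other hand, $|\widehat{\varphi_b'}(\xi)|=\pi e^{-A|\xi|}$. Therefore $\|\zeta_b\sum a(\xi_0)e^{i\xi_0x}\|^2\ge C^{-1}\sum|a(\xi_0)|^2$, uniformly in $b$. So all $a(\xi_0)$ vanish.

The statement now follows from (4.1), because $g$ is $\frac12$-Hölder and so $(g-g(\xi_0))/(\xi-\xi_0)$ is locally integrable. ∎

### 4.2. The case $k=0$

The function $g_0=(\xi|\xi|+\xi-\omega)e^{-|\xi|}$ solves (4.2) on each half-line. The Wronskian of $g$ and $g_0$ is locally constant off $Z\cup\{0\}$. It is integrable, so it vanishes on the two unbounded intervals.

Suppose $Z=\{\xi_0\}$ with $\xi_0\ne0$. Then $g(\xi_0)=0$, since $g$ is a multiple of $g_0$ on the unbounded side. By Lemma 4.1, $g$ is $C^1$ at $\xi_0$, so it is the same multiple of $g_0$ between $0$ and $\xi_0$.

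In every case, therefore, $g=a_\pm g_0$ for $\pm\xi>0$. Moreover, $g$ is $C^1$ at the origin; when $\omega=0$, this is Lemma 4.1 with $\beta(0)=0$. Hence
$$
a_+\omega=a_-\omega,\qquad a_+(1+\omega)=a_-(1-\omega).
$$
If $\omega\ne0$, this forces $a_\pm=0$. If $\omega=0$, the space of outgoing modes has dimension at most one and contains $Q'$. This proves Proposition 2.3(i).

### 4.3. The case $k\ne0$: two relations between the singular points

Now $\omega$ is real. Replacing $w$ by $\bar w$, we may assume $\omega\ge0$. The function $\Theta$ is odd and increases from $-\infty$ to $+\infty$ on $(0,\infty)$. Thus
$$
Z=\{-\mu,\lambda\},\qquad 0<\mu\le\lambda,\qquad q\le0\ \text{ on }(-\mu,\lambda).
$$
We set
$$
\beta_1=\beta(\lambda)>0,\qquad\beta_2=-\beta(-\mu)>0,\qquad d=\lambda+\mu,\qquad\nu=\lambda/\mu\ge1 .
$$

**Lemma 4.2.** *We have $\beta_1|g(\lambda)|^2=\beta_2|g(-\mu)|^2$. If $g(\lambda)=0$, then $g\equiv0$.*

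**Proof.** The flux $\operatorname{Im}(\bar gg')$ is constant on each component of $\mathbb R\setminus Z$. It is integrable, so it vanishes on the two unbounded components. By Lemma 4.1, its jump at $\xi_0\in Z$ is $\pi\beta(\xi_0)|g(\xi_0)|^2$. The two jumps must cancel, which is the first claim.

If $g(\lambda)=0$, then $g(-\mu)=0$ and $g\in C^1(\mathbb R)$. Integration by parts gives $\int_{-\mu}^\lambda\big(|g'|^2+(1-q)|g|^2\big)=0$, so $g$ vanishes on $[-\mu,\lambda]$. Near $\xi_0\in Z$, equation (4.2) bounds $|g''(\xi)|$ by a constant times the supremum of $|g'|$ between $\xi_0$ and $\xi$. By Gronwall's inequality, $g$ vanishes near $Z$, and hence everywhere. ∎

Call $f\in H^1(-\mu,\infty)$ *admissible* if it is real, $f(-\mu)=0$ and $f(\lambda)=1$. Define
$$
\mathcal E(f)=\int_{-\mu}^\infty(f'^2+f^2)\,d\xi-\text{p.v.}\int_{-\mu}^\infty qf^2\,d\xi,
$$
where the principal value is taken at $\lambda$.

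**Lemma 4.3.** *If $g(\lambda)=1$, then $|g(-\mu)|\ge-\mathcal E(f)\sinh d$ for every admissible $f$.*

**Proof.** Both points of $Z$ are regular singular points of (4.2), with exponents $0$ and $1$. So there is a real solution $\Phi$ on $(-\mu,\lambda)$, smooth at $-\mu$, with $\Phi(-\mu)=0$ and $\Phi'(-\mu)>0$. It has a finite limit at $\lambda$, where $\Phi'$ is at most logarithmically singular.

Since $q\le0$, comparison with $\Phi''=\Phi$ gives $\Phi(\xi)\ge\Phi'(-\mu)\sinh(\xi+\mu)$. We normalize $\Phi(\lambda)=1$, so that
$$
0<\Phi'(-\mu)\le\frac1{\sinh d}. \tag{4.4}
$$

Let $h=\Phi$ on $[-\mu,\lambda]$ and $h=\operatorname{Re}g$ on $[\lambda,\infty)$. This function is admissible. Integrating by parts and then using the real part of (4.3),
$$
\begin{aligned}
\mathcal E(h)&=\lim_{\epsilon\downarrow0}\big[\Phi'(\lambda-\epsilon)-\operatorname{Re}g'(\lambda+\epsilon)\big]\\
&=\lim_{\epsilon\downarrow0}\big[\Phi'(\lambda-\epsilon)-\operatorname{Re}g'(\lambda-\epsilon)\big].
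\end{aligned}
$$
The last limit is the constant Wronskian $\Phi'\operatorname{Re}g-\Phi\operatorname{Re}g'$ on $(-\mu,\lambda)$. Evaluating it at $-\mu$ gives
$$
\mathcal E(h)=\Phi'(-\mu)\operatorname{Re}g(-\mu). \tag{4.5}
$$

Next we show that $h$ minimizes $\mathcal E$. If $f$ is admissible, then $\phi=f-h$ vanishes on $Z$. The boundary terms at $\lambda\pm\epsilon$ in the cross term are $O(\epsilon^{1/2}|\log\epsilon|)$, so $\mathcal E(f)=\mathcal E(h)+\mathcal E(\phi)$.

The contribution of $(-\mu,\lambda)$ to $\mathcal E(\phi)$ is nonnegative because $q\le0$ there. On $(\lambda,\infty)$, the positive function $G=(\Theta-\omega)e^{-\xi}$ satisfies
$$
-G''+(1-q)G=2k^2(\xi^{-3}+\xi^{-2})e^{-\xi}>0 .
$$
Hence, for $\phi\in C_c^\infty(\lambda,\infty)$,
$$
\int\big(\phi'^2+(1-q)\phi^2\big)\ge\int G^2\big((\phi/G)'\big)^2\ge0 .
$$
By density and Hardy's inequality, the form is nonnegative on $H^1_0(\lambda,\infty)$. Therefore $\mathcal E(h)\le\mathcal E(f)$, and the lemma follows from (4.4) and (4.5). ∎

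### 4.4. Estimates for an explicit test function

We first express the coefficients through $\lambda$ and $\mu$. The relation $\Theta(\lambda)+\Theta(\mu)=0$ reads
$$
k^2=\lambda\mu(1+\theta),\qquad\theta=\frac{\lambda^2+\mu^2}{\lambda+\mu}\in[\mu,\lambda].
$$
Put $\ell=k^2/\lambda=\mu(1+\theta)$, and
$$
N_1(\xi)=\xi^2+(\lambda+1)\xi+\ell,\qquad N_2(\xi)=\xi^2+(\mu+1)\xi+\lambda(1+\theta).
$$
Then, for $\xi>0$,
$$
q(\xi)=\frac{4\xi^2}{(\xi-\lambda)N_1(\xi)},\qquad q(-\xi)=\frac{4\xi^2}{(\xi-\mu)N_2(\xi)} . \tag{4.6}
$$
In particular, $\beta_1=4\lambda^2/N_1(\lambda)$ and $\beta_2=4\mu^2/N_2(\mu)$. The functions $\xi^2/N_j(\xi)$ increase on $(0,\infty)$.

We also have
$$
\begin{aligned}
N_1(\lambda)-N_2(\mu)&=(\lambda-\mu)(2\lambda+2\mu-\theta)\ge0,\\
N_1(\lambda)&\ge2\lambda^2+\mu^2+\lambda+\mu\ge\mu(3\lambda+2),\\
N_2(\mu)&\ge3\mu^2 .
\end{aligned}
$$
Consequently,
$$
\beta_1\le\nu^2\beta_2,\qquad\beta_1\le\frac{4\lambda\nu}{3\lambda+2},\qquad\beta_2\le\frac43 . \tag{4.7}
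$$

**Lemma 4.4.** *There is an admissible $f$ with $\mathcal E(f)<-\nu/\sinh d$.*

**Proof.** Let $a=(2\lambda+1)/\ell$ and $Y(s)=1+as(s+2\lambda+1)$. Define
$$
f(\xi)=\frac{\sinh(\xi+\mu)}{\sinh d}\quad(-\mu\le\xi\le\lambda),\qquad f(\lambda+s)=e^{-s}Y(s)\quad(s\ge0).
$$

*Step 1: computation of the energy.* On the bounded interval, $\int_{-\mu}^\lambda(f'^2+f^2)=\coth d$, and $f(\lambda-s)\le e^{-s}$.

On the half-line, write $\xi=\lambda+s$. Then $Y'=a(2\xi+1)$ and $(e^{-2s}Y')'=-4a\xi e^{-2s}$. Integrating by parts,
$$
\begin{aligned}
\int_\lambda^\infty(f'^2+f^2)&=1+\int_0^\infty e^{-2s}Y'^2ds\\
&=1-a(2\lambda+1)+4a\int_0^\infty\xi Ye^{-2s}ds .
\end{aligned}
$$

Since $\Theta-\omega=s(s+2\lambda+1)+\ell s/\xi$, we have $Y=a(\Theta-\omega)+z$ with $z=\lambda(1-2s)/\xi$. Hence
$$
qY^2=4a\xi(Y+z)+qz^2,\qquad\int_0^\infty\xi ze^{-2s}ds=0 .
$$

Combining these identities with (4.6), we obtain
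$$
\mathcal E(f)\le\coth d+1-\frac{(2\lambda+1)^2}\ell+R_0+R_1, \tag{4.8}
$$
where
$$
R_0=\int_{-\mu}^0|q|f^2,\qquad R_1=\int_0^\infty\frac{B_-(s)-(1-2s)^2B_+(s)}s\,e^{-2s}ds .
$$
Here
$$
B_+(s)=\frac{4\lambda^2}{N_1(\lambda+s)},\qquad B_-(s)=\frac{4(\lambda-s)^2}{N_1(\lambda-s)}\quad(s<\lambda),
$$
and $B_-(s)=0$ for $s\ge\lambda$. Note that $0\le B_\pm\le\beta_1$.

*Step 2: the term $R_0$.* We use (4.6), (4.7), the bound $\sinh s\le\frac s\mu\sinh\mu$ on $[0,\mu]$, and $\sinh\mu\le e^{-\lambda}\sinh d$. They give
$$
R_0\le\beta_2\int_0^\mu\frac{\sinh^2s}{s\sinh^2d}\,ds\le\frac23e^{-2\lambda}\le1-\tanh\lambda\le1-\tanh\frac d2 .
$$
Now $\coth d=\tanh\frac d2+\frac1{\sinh d}$ and $1+\nu=d/\mu$. Therefore
$$
\coth d+R_0+\frac\nu{\sinh d}\le1+\frac d{\mu\sinh d}\le1+\frac1\mu . \tag{4.9}
$$

*Step 3: the term $R_1$.* For $0<s<\lambda$, the ratio $N_1(\lambda+s)/N_1(\lambda-s)$ increases if $\ell$ is replaced by $0$. Thus
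$$
\frac{B_-(s)}{B_+(s)}\le\frac{\lambda^2-s^2}{\lambda^2}\cdot\frac{2\lambda+1+s}{2\lambda+1-s}\le\frac{2\lambda+1+s}{2\lambda+1-s}.
$$
It follows that $B_--B_+\le2s\beta_1/(2\lambda+1)$. This also holds trivially for $s\ge\lambda$.

Since $1-(1-2s)^2=4s(1-s)$, which is negative for $s>1$,
$$
\begin{aligned}
R_1&\le\frac{2\beta_1}{2\lambda+1}\int_0^\infty e^{-2s}ds+\beta_1\int_0^14(1-s)e^{-2s}ds\\
&=\beta_1\Big(\frac1{2\lambda+1}+1+e^{-2}\Big).
\end{aligned}
$$
By (4.7), $\frac{4\lambda}{2\lambda+1}<2$ and $e^{-2}<\frac14$,
$$
R_1<\nu\,\frac{5\lambda+2}{3\lambda+2}\le\nu\,\frac{2\lambda+1}{\lambda+1}. \tag{4.10}
$$

*Step 4: summation.* From $\ell\le\mu(1+\lambda)$ we get
$$
\frac{(2\lambda+1)^2}\ell-\frac1\mu\ge\nu\,\frac{4\lambda+3}{\lambda+1}.
$$
Inserting this bound, (4.9) and (4.10) into (4.8),
$$
\mathcal E(f)+\frac\nu{\sinh d}<2-\nu\,\frac{4\lambda+3}{\lambda+1}+\nu\,\frac{2\lambda+1}{\lambda+1}=2-2\nu\le0 .
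$$
∎

### 4.5. Conclusion

Suppose that $k\neq 0$, $\omega\ge 0$ and $w\ne0$. By Lemma 4.2 we may normalize $g(\lambda)=1$. The same lemma and (4.7) give
$$
|g(-\mu)|=\sqrt{\beta_1/\beta_2}\le\nu .
$$
Lemmas 4.3 and 4.4 give $|g(-\mu)|>\nu$. This contradiction proves Proposition 2.3(ii). ∎

## Appendix A. Commutator of the dispersion and the weight

The following is a version of Lemmas 2 and 3 of [11] that retains the smoothing term.

**Lemma A.1.** *For $f\in H^2(\mathbb R)$ and $b\in\mathbb R$,*
$$
\operatorname{Re}\langle\Lambda f',\varphi_bf\rangle\le-\|\Lambda^{1/2}(\zeta_bf)\|^2+\frac7A\|\zeta_bf\|^2 .
$$

**Proof.** We may assume that $b=0$ and that $f\in C_c^\infty$ is real, and we drop the subscript. The left side equals $-\int\varphi'f\Lambda f-\int\varphi f'\Lambda f$.

The singular integral formula for $\Lambda$ gives
$$
\int\varphi'f\Lambda f=\|\Lambda^{1/2}(\zeta f)\|^2-\frac1{2\pi}\iint\frac{(\zeta(x)-\zeta(x'))^2}{(x-x')^2}f(x)f(x')\,dx\,dx' .
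$$
Let $\varrho(x)=\sqrt{A^2+x^2}$. This function is $1$-Lipschitz and $\zeta=\sqrt A/\varrho$. So the kernel is at most $\zeta(x)\zeta(x')/(\varrho(x)\varrho(x'))$. Since $\int\varrho^{-2}=\pi/A$, the last term is at most $\frac1{2A}\|\zeta f\|^2$ in absolute value.

Next, $\varphi(x)=\frac\pi2+\int_A^\infty\operatorname{Re}\frac1{x-i\tau}\,d\tau$. Therefore
$$
\begin{aligned}
\int\varphi f'\Lambda f&=\frac1{2\pi}\iint\frac{\varphi(x)-\varphi(x')}{x-x'}f'(x)f'(x')\,dx\,dx'\\
&=-\frac1{2\pi}\operatorname{Re}\int_A^\infty\Big(\int\frac{f(x)\,dx}{(x-i\tau)^2}\Big)^2d\tau .
\end{aligned}
$$
For $\tau\ge A$ we have $|x-i\tau|^{-2}\le\sqrt2/\big(\varrho(x)(|x|+\tau)\big)$. Hilbert's inequality bounds the absolute value of the last expression by $2\pi\|f/\varrho\|^2=\frac{2\pi}A\|\zeta f\|^2$. Finally, $2\pi+\frac12<7$. ∎

## Appendix B. Anisotropic inequalities

**Lemma B.1.** *The constants below do not depend on $b$ or $k$.*

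(i) *For a single mode, $|k|^{2/3}\|\zeta_bw\|^2\le C\|w\|_b^2$.*

(ii) *Sets bounded in $\|\cdot\|_0$ are relatively compact for $\|\cdot\|_{\rm loc}$, both on $\mathbb R$ and on $\Omega$.*

(iii) *For $2<r<10/3$, $\|\zeta_bw\|_{L^r(\Omega)}\le C_{r,P}\|w\|_b$.*

**Proof.** Let $V=\zeta_bw$. For one mode, $ikV=(\zeta_bW)'-\zeta_b'W$ and $|\zeta_b'|\le\zeta_b$. Hence $|k|\,\|V\|_{H^{-1}}\le2\|\zeta_bW\|$. Together with $|k|^{2/3}\le k^2\langle\xi\rangle^{-2}+\langle\xi\rangle$, this proves (i).

It follows that $\|w\|_0$ controls $\zeta_0w$ in $H^{1/3}$, on $\mathbb R$ or on $\Omega$. Since $\langle x\rangle^{-5/2}\zeta_0^{-2}\to0$ as $|x|\to\infty$, Rellich's theorem gives (ii).

For (iii), let $\mathfrak m(\xi,k)=\langle\xi\rangle+|k|^{2/3}$ and $\frac1s=\frac12-\frac1r$. Then $s>5$, so $\mathfrak m^{-1/2}\in L^s(\mathbb R\times\frac{2\pi}P\mathbb Z)$. By the Hausdorff–Young and Hölder inequalities and (i),
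$$
\|V\|_{L^r}\le C\|\mathfrak m^{-1/2}\|_{L^s}\|\mathfrak m^{1/2}\hat V\|_{L^2}\le C\|w\|_b .
$$
∎

## References

[1] M. J. Ablowitz, H. Segur. Long internal waves in fluids of great depth. *Stud. Appl. Math.* 62 (1980).

[2] M. J. Ablowitz, G. Biondini, Q. Wang. Whitham modulation theory for the two-dimensional Benjamin–Ono equation. arXiv:1709.03963.

[3] J. C. Alexander, R. L. Pego, R. L. Sachs. On the transverse instability of solitary waves in the Kadomtsev–Petviashvili equation. *Phys. Lett. A* 226 (1997).

[4] J. Bae, S. Cuccagna, D. Del Santo, M. Maeda. The asymptotic stability of the stable solitons of the generalized good Boussinesq equation. arXiv:2610.25939.

[5] D. P. Bennett, R. W. Brown, S. E. Stansfield, J. D. Stroughair, J. L. Bona. The stability of internal solitary waves. *Math. Proc. Cambridge Philos. Soc.* 94 (1983).

[6] H. Borluk, G. Bruell, D. Nilsson. Traveling waves and transverse instability for the fractional Kadomtsev–Petviashvili equation. arXiv:2109.08731.

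[7] A. de Bouard, Y. Martel. Non existence of $L^2$-compact solutions of the Kadomtsev–Petviashvili II equation. *Math. Ann.* 328 (2004).

[8] Á. Castro, J. Gómez-Serrano, M. M. G. Pascual-Caballo. Linear instability of a Burgers–Hilbert traveling wave. arXiv:2605.03920.

[9] L. Gassot, P. Gérard, P. D. Miller. A proof of the soliton resolution conjecture for the Benjamin–Ono equation. arXiv:2601.10488.

[10] A. Geyer, Y. Liu, D. E. Pelinovsky. On the transverse stability of smooth solitary waves in a two-dimensional Camassa–Holm equation. arXiv:2307.12821.

[11] C. E. Kenig, Y. Martel. Asymptotic stability of solitons for the Benjamin–Ono equation. *Rev. Mat. Iberoam.* 25 (2009), 909–970.

[12] F. Linares, D. Pilod, J.-C. Saut. The Cauchy problem for the fractional Kadomtsev–Petviashvili equations. arXiv:1705.09744.

[13] Y. Martel, F. Merle. Asymptotic stability of solitons for subcritical generalized KdV equations. *Arch. Ration. Mech. Anal.* 157 (2001).

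[14] T. Mizumachi. Stability of line solitons for the KP-II equation in $\mathbb R^2$. *Mem. Amer. Math. Soc.* 238 (2015).

[15] T. Mizumachi, Y. Shimabukuro. Stability of Benney–Luke line solitary waves in 2 dimensions. *SIAM J. Math. Anal.* 52 (2020).

[16] T. Mizumachi, N. Tzvetkov. Stability of the line soliton of the KP-II equation under periodic transverse perturbations. *Math. Ann.* 352 (2012), 659–690.

[17] F. Rousset, N. Tzvetkov. Transverse nonlinear instability for two-dimensional dispersive models. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 477–496.

[18] F. Rousset, C. Sun. Transverse linear stability of one-dimensional solitary gravity water waves. arXiv:2402.11115.

[19] J.-C. Saut. Benjamin–Ono and Intermediate Long Wave equations: modeling, IST and PDE. arXiv:1811.08652.

[20] S. K. Zhdanov, D. G. Gaidashev. On the instability of solitons in shear hydrodynamic flows. Preprint mp_arc 02-393 (2002).
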